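\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\U}{\mathbb{U}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Ha}{\mathsf{H}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\CR}{\mathrm{CR}}
\newcommand{\SLE}{\mathrm{SLE}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\LD}{\mathcal{D}}
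\newcommand{\LE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\LO}{\mathcal{O}}
\newcommand{\LQ}{\mathcal{Q}}
\newcommand{\LS}{\mathcal{S}}
\newcommand{\bs}{\boldsymbol}
\newcommand{\be}{{\boldsymbol{\eta}}}
\newcommand{\eps}{\epsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Gaussian free field with rough shifts\\ and a Cameron--Martin theorem for its level lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how the level lines of the Gaussian free field in a polygon respond to a deterministic shift of infinite Dirichlet energy. For shifts with finitely many logarithmic singularities, Liu, Lupu and Wu recently proved absolute continuity and expressed the density through the reduced Green's energy. We extend their theorem to the Green's potential of an arbitrary finite signed measure, plus a compactly supported Dini continuous function in the Sobolev space $H^{3/4}$. The level lines of the shifted field exist, they are determined by the field, and their law is equivalent to the unshifted law with an explicit density. The exponent $3/4$ is optimal: the relative entropy produced by the continuous part is comparable to its squared $H^{3/4}$ norm, and absolute continuity fails in both directions for some $3/4$-H\"older shifts.
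\end{abstract}

\tableofcontents

\section{Introduction}
The level lines of the two-dimensional Gaussian free field (GFF) are random curves of $\SLE_4$ type which are measurable functions of the field~\cite{Dub09,SS13,WW17,PeW19}. By the Cameron--Martin theorem, adding a deterministic function preserves the null sets of the GFF exactly when the function belongs to $H_0^1$. The level lines reveal only a small part of the field, so their null sets may survive rougher shifts. Liu, Lupu and Wu~\cite{LLW26} showed that this happens for a finite sum of Green's functions. The purpose of this article is to find out how much roughness the level lines can tolerate.

\paragraph*{GFF with rough shifts.}
Let $\Omega\subsetneq\C$ be simply connected with locally connected boundary, and let $x_1,\dots,x_{2N}$ be distinct boundary points in counterclockwise order, where $N\ge1$. Let $\G=\G(\Omega;\cdot,\cdot)$ be the Green's function with singularity $-\log|z-w|$. Let $\Gamma_0$ be the bounded harmonic function with boundary values
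\begin{equation}\label{eq:bc}
\pi\text{ on }\partial^+\Omega=\cup_{j=1}^N(x_{2j-1}x_{2j}),\qquad 0\text{ on the remaining arcs }\partial^-\Omega,
\end{equation}
and let $\Gamma$ be the GFF with mean $\Gamma_0$ and covariance $\G$. Its level lines $\be=(\eta^1,\dots,\eta^N)$ are $N$ disjoint simple curves pairing the marked points, and $\PP$ denotes their law. We write $\Omega^\pm_\be$ for the union of the components of $\Omega\setminus\be$ adjacent to $\partial^\pm\Omega$, and we set $h_\be=\pi\one_{\Omega_\be^+}$. We consider the field $\Gamma+f$ with
\begin{equation}\label{eq:shift}
f=\G\mu+\phi,\qquad \G\mu:=\int_\Omega\G(\cdot,w)\mu(\mathrm{d}w),
\end{equation}
where $\mu$ is a finite signed measure on $\Omega$ and $\phi\in C_c(\Omega)$ is continuous with compact support. The setting of~\cite{LLW26} is $\mu=\sum_{\ell=1}^M\gamma_\ell\delta_{u_\ell}$ and $\phi=0$. Our results are as follows.
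\begin{itemize}
\item For every shift~\eqref{eq:shift}, the level lines of smooth approximations of the shift converge to a measurable function of the field, see Proposition~\ref{prop:exist}.
\item For every $\mu$, and for $\phi$ with $3/4$ of a derivative in $L^2$ and a mild continuity property, the limit is equivalent in law to $\PP$, with an explicit density. This is the main result, see Theorem~\ref{thm:main}.
\item The exponent $3/4$ cannot be lowered, see Theorem~\ref{thm:sharp}.
\item The curves in Theorem~\ref{thm:main} split the shifted field in the way expected of level lines, see Proposition~\ref{prop:markov}.
\end{itemize}

\subsection{Level lines and Radon--Nikodym derivative}
Put $\LD=\{\G\rho:\rho\in C_c^\infty(\Omega)\}$, so that $C_c^\infty(\Omega)\subset\LD\subset H_0^1(\Omega)$. For $f\in\LD$, the level lines of $\Gamma+f$ are defined by absolute continuity. For general $f$, this is not possible even locally: if the atoms of $\mu$ are dense, then $\Gamma+f$ and $\Gamma$ are mutually singular in every open set. We therefore take limits. An \emph{approximation} of $f$ is a sequence
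\[
f_n=\G\mu_n^+-\G\mu_n^-+\phi_n\in\LD
\]
with the following properties. The measures $\mu_n^\pm$ have nonnegative densities in $C_c^\infty(\Omega)$, and they converge weakly (against bounded continuous functions on $\Omega$) to finite measures $\mu^\pm$ with $\mu^+-\mu^-=\mu$. The functions $\phi_n\in C_c^\infty(\Omega)$ are supported in a common compact set and converge uniformly to $\phi$.

To compare configurations of curves, we map $\Omega$ conformally onto the unit disc $\U$ and encode $\be$ by its signed distance function, $S(z)=\pm\dist(z,\be\cup\partial\U)$ on $\Omega_\be^\pm$ and $S=0$ elsewhere. For $f\in\LD$, let $S_f$ encode the level lines of $\Gamma+f$. Uniform convergence of $S$ implies Hausdorff convergence of $\be\cup\partial\U$.

\begin{proposition}\label{prop:exist}
Let $f$ be as in~\eqref{eq:shift}. There is a measurable function $S_f$ of $\Gamma$, depending only on $f$, such that $S_{f_n}\to S_f$ uniformly, in probability, for every approximation $(f_n)$ of $f$.
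\end{proposition}

We call the zero set of $S_f$ inside the domain the level lines of $\Gamma+f$, and we denote the law of $S_f$ by $\PP_f$. To describe this law, define the kernel
\begin{equation}\label{eq:K}
\K_\be(z,w)=\G(\Omega;z,w)-\G(\Omega\setminus\be;z,w)\quad(z\ne w),\qquad
\K_\be(z,z)=\log\frac{\CR(\Omega;z)}{\CR(\Omega\setminus\be;z)},
\end{equation}
where $\CR$ is the conformal radius. Let $\Ha_\be\phi$ be the bounded harmonic extension of $\phi$ from $\be\cup\partial\Omega$ to $\Omega$. We use the notation
\[
\|u\|_\nabla^2=\frac1{2\pi}\int_\Omega|\nabla u|^2,\qquad
[\phi]_s^2=\iint_{\C\times\C}\frac{|\phi(x)-\phi(y)|^2}{|x-y|^{2+2s}}\ud x\ud y\quad(0<s<1),
\]
and we write $\phi\in H^s$ when $[\phi]_s<\infty$. A modulus of continuity $\omega$ is \emph{Dini} if $\int_0^1\omega(r)r^{-1}\ud r<\infty$; in particular, H\"older functions of any exponent are Dini continuous. Finally, set
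\[
X_\be(\phi)=-\frac12\int_{\Omega_\be^+}\Delta\phi\qquad\text{for }\phi\in C_c^\infty(\Omega).
\]
We will see that $X_\be$ extends by continuity to compactly supported $\phi\in H^{3/4}$, with values in $L^2(\PP)$.

\begin{theorem}\label{thm:main}
Let $f=\G\mu+\phi$, where $\mu$ is any finite signed measure on $\Omega$ and $\phi\in C_c(\Omega)$ satisfies one of the following conditions:
\begin{itemize}
\item[\textup{(A)}] $\phi\in H^s$ for some $s\in(3/4,1)$;
\item[\textup{(B)}] $\phi\in H^{3/4}$ and $\phi$ is Dini continuous.
\end{itemize}
Then $\PP_f$ and $\PP$ are mutually absolutely continuous. In particular, the level lines of $\Gamma+f$ are $N$ disjoint simple curves. The Radon--Nikodym derivative $\mathrm{d}\PP_f/\mathrm{d}\PP$ equals
\begin{equation}\label{eq:RN}
\exp\Big(X_\be(\phi)-\frac12\|\Ha_\be\phi\|_\nabla^2+\int_\Omega\big(h_\be-\Ha_\be\phi-\Gamma_0\big)\ud\mu-\frac12\iint_{\Omega\times\Omega}\K_\be\ud\mu\ud\mu\Big),
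\end{equation}
and each of the four terms is $\PP$-almost surely finite. For $\phi=0$, the derivative is at most $\exp(\pi|\mu|(\Omega))$.

If we only assume $\phi\in C_c(\Omega)\cap H^{3/4}$, then $\PP$ is still absolutely continuous with respect to $\PP_f$.
\end{theorem}

Take $\phi=0$ and $\mu=\sum_{\ell=1}^M\gamma_\ell\delta_{u_\ell}$. The last term in~\eqref{eq:RN} is then $\LE_{\bs\gamma}(\Omega\setminus\be;\bs u)-\LE_{\bs\gamma}(\Omega;\bs u)$, where
\[
\LE_{\bs\gamma}(D;\bs u)=\sum_{i<k}\gamma_i\gamma_k\G(D;u_i,u_k)+\frac12\sum_\ell\gamma_\ell^2\log\CR(D;u_\ell)
\]
is the reduced Green's energy of Viklund and Witt Nystr\"om~\cite{VN24}. This special case is~\cite[Theorem~1.1]{LLW26}, see Remark~\ref{rem:atomic}. In Theorem~\ref{thm:main}, the charges may be dense, they may accumulate at the boundary, and they may have a non-atomic part of infinite energy. The Laplacian of $\phi$ need not be a measure at all.

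Proposition~\ref{prop:exist} is proved in Section~\ref{sec:construct} and Theorem~\ref{thm:main} in Section~\ref{sec:ac}. For smooth shifts, \eqref{eq:RN} is the conditional expectation of the Cameron--Martin density; this change of measure for local sets is well known~\cite{ASW19,ALS22,AB24}. The idea of constructing level lines from monotone comparison appears in the work of Powell and Wu~\cite{PoW17} on irregular boundary data, see also~\cite{LuW21}. There the shift is harmonic inside the domain. For the part $\G\mu$ we use, as in~\cite{LLW26}, that the density is bounded. No such bound is available for $\phi$, and the main work consists of two estimates.
\begin{itemize}
\item Under the \emph{shifted} law, the curves come within distance $r$ of a given point with probability $O(r^{1/2})$, with a constant that depends on the shift only through a Dini modulus (Lemma~\ref{lem:onepoint}).
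\item Together with a Whitney-type extension, as in trace theory on fractals~\cite{JW84}, this bounds the relative entropy between two shifted laws by the squared $H^{3/4}$ distance of the shifts (Proposition~\ref{prop:upper}).
\end{itemize}

\subsection{Sharpness of the exponent}
We write $\Ent(P\,|\,Q)=\int\log(\mathrm{d}P/\mathrm{d}Q)\ud P$ for the relative entropy.

\begin{theorem}\label{thm:sharp}
Fix the polygon $(\Omega;x_1,\dots,x_{2N})$.
\begin{itemize}
\item[\textup{(1)}] For every compact $\Lambda\subset\Omega$, there is $C\in(1,\infty)$ such that
\[
C^{-1}[\phi]_{3/4}^2\le\Ent(\PP\,|\,\PP_\phi)\le C[\phi]_{3/4}^2
\]
for all continuous $\phi$ supported in $\Lambda$ that satisfy \textup{(A)} or \textup{(B)}.
\item[\textup{(2)}] Let $U$ be a nonempty open set with compact closure in $\Omega$. There is a $3/4$-H\"older function $\phi$, vanishing outside $U$, with the following property. The event $\{\be\cap U\neq\emptyset\}$ has positive probability under both $\PP$ and $\PP_\phi$, and the restrictions of $\PP$ and $\PP_\phi$ to this event are mutually singular.
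\end{itemize}
\end{theorem}

A compactly supported $\alpha$-H\"older function lies in $H^s$ for all $s<\alpha$. Thus all compactly supported $\alpha$-H\"older shifts preserve the null sets of $\PP$ if and only if $\alpha>3/4$, and all compactly supported Dini continuous shifts in $H^s$ do so if and only if $s\ge3/4$. For the field itself, the Sobolev threshold is $1$. Heuristically, $3/4$ is half the dimension of $\SLE_4$: the curves visit about $r^{-3/2}$ squares of side $r$, and each of them contributes $r^{2\alpha}$ to the entropy. These statements concern classes of shifts. We do not characterize the individual functions $\phi$ for which equivalence holds, and we do not know whether the Dini assumption can be removed from (B).

Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:sharp}. Part (1) uses hypoellipticity for SLE observables, as in~\cite{Dub15,PeW19}. Part (2) adds up many small biases, a strategy used by Nolin and Werner~\cite{NW09} for near-critical percolation. A multiscale statistic also appears in the recent Cameron--Martin theorem of Fan~\cite{Fan26}, which concerns a different operation, the composition of SLE welding homeomorphisms with deterministic maps.

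\subsection{Consequences: Markov property}
\begin{proposition}\label{prop:markov}
Let $f=\G\mu+\phi$ with $\phi$ satisfying \textup{(A)} or \textup{(B)}. Given its level lines $\be$, the field $\Gamma+f$ has the law of a zero-boundary GFF in $\Omega\setminus\be$ plus the function
\[
h_\be+\int_\Omega\G(\Omega\setminus\be;\cdot,w)\mu(\mathrm{d}w)+\phi-\Ha_\be\phi.
\]
\end{proposition}
In other words, the boundary data on the two sides of the curves are again $0$ and $\pi$. The proof is in Section~\ref{subsec:proofmain}.

\paragraph*{Outline.}
Section~\ref{sec:pre} lists the known results that we use and treats smooth shifts. Section~\ref{sec:construct} constructs the level lines and handles the measure $\mu$. Section~\ref{sec:ac} handles the function $\phi$. Section~\ref{sec:sharp} is devoted to sharpness.

\section{Preliminaries}\label{sec:pre}
The level lines and the quantities in~\eqref{eq:RN} are conformally invariant. Conformal maps are bi-Lipschitz on compact sets, so they preserve our regularity classes, and they change $[\cdot]_s$ by a bounded factor on functions with a fixed compact support. Hence we take $\Omega=\U$ unless stated otherwise. We drop the subscript $\be$ from $h,\K,\Ha,X$ and $\Omega^\pm$. We write $\E_f$ for the expectation under $\PP_f$, and $\|P-Q\|$ for the $L^1$ distance between the densities of $P$ and $Q$. We fix a smooth radial probability density $\theta$ with compact support in $\U$, and set $\theta_r=r^{-2}\theta(\cdot/r)$.

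\subsection{Harmonic extension and Green's function}
\paragraph*{Configurations.}
Signed distance functions are $1$-Lipschitz and bounded by $1$. Their closure $\LS$ in $C(\overline\U)$ is compact, and all our laws are Borel measures on $\LS$. For $S\in\LS$, the set $A=\{S=0\}$ is a continuum containing $\partial\U$, and $d(z):=|S(z)|=\dist(z,A)$. We put $h=\pi\one\{S>0\}$. By the Schwarz lemma and Koebe's theorem,
\begin{equation}\label{eq:koebe}
\dist(z,\partial D)\le\CR(D;z)\le4\,\dist(z,\partial D)\qquad\text{for simply connected }D.
\end{equation}

\paragraph*{Harmonic extension.}
For a continuum $A$ with $\partial\U\subset A\subset\overline\U$ and for $\phi\in C(\overline\U)$, let $\Ha_A\phi(z)$ be the mean value of $\phi$ at the point where Brownian motion from $z$ first hits $A$. Moduli of continuity are always taken bounded and nondecreasing, with $\omega(0+)=0$.

\begin{lemma}\label{lem:beurling}
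If $\phi$ has modulus of continuity $\omega$, then
\begin{equation}\label{eq:beurling}
|\Ha_A\phi(z)-\phi(z)|\le\tilde\omega(\dist(z,A)),\qquad\text{where }\tilde\omega(r)=C\sum_{j\ge0}e^{-j/2}\omega(e^jr)
\end{equation}
and $C$ is universal. We have $\tilde\omega(0+)=0$, and $\sum_{k\ge0}\tilde\omega(e^{-k})<\infty$ if $\omega$ is Dini. Moreover, if $S_n\to S$ in $\LS$ and $\phi_n\to\phi$ uniformly, then the associated functions satisfy $h_n\to h$ and $\Ha_{A_n}\phi_n\to\Ha_A\phi$ at every point of $\U\setminus A$.
\end{lemma}
\begin{proof}
By the Beurling estimate~\cite[Theorem~3.76]{Law05}, Brownian motion from $z$ travels a distance $e^j\dist(z,A)$ before hitting $A$ with probability at most $Ce^{-j/2}$. This gives~\eqref{eq:beurling}. The properties of $\tilde\omega$ follow from dominated convergence and from $\sum_{k\ge0}\omega(e^{j-k})\le j\|\omega\|_\infty+\sum_{l\ge0}\omega(e^{-l})$. In the last claim, the convergence of $h_n$ is clear, and the maximum principle allows us to take $\phi_n=\phi$. Any subsequential locally uniform limit of $\Ha_{A_n}\phi$ in $\U\setminus A$ is harmonic and obeys the bound~\eqref{eq:beurling}, so it equals $\Ha_A\phi$.
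\end{proof}

On $\LD$, the operator $\Ha$ coincides with the orthogonal projection of $H_0^1(\U)$ onto the orthogonal complement of $H_0^1(\U\setminus\be)$. Hence, for $g_i=\G\rho_i\in\LD$,
\begin{equation}\label{eq:proj}
\Ha g_1=\int\K(\cdot,w)\rho_1(w)\ud w,\qquad
(\Ha g_1,\Ha g_2)_\nabla=(\Ha g_1,g_2)_\nabla=\int(\Ha g_1)\rho_2=\iint\K\rho_1\rho_2.
\end{equation}

\subsection{GFF and level lines}
We rely on the following known facts about the unshifted field.
\begin{itemize}
\item[(F1)] \emph{Level lines}~\cite{SS13,WW17,PeW19}. The curves $\be$ are a measurable function of $\Gamma$. They meet $\partial\U$ only at their endpoints, and they almost surely avoid any fixed point of $\U$. Given $\be$, the field $\Gamma-h$ is a zero-boundary GFF in $\U\setminus\be$. Given the other curves, $\eta^i$ is a chordal $\SLE_4$ in the component $D_i$ of $\U\setminus\cup_{l\ne i}\eta^l$ that contains it.
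\item[(F2)] \emph{Exploration}~\cite{SS13,PeW19}, see also~\cite[Section~3.2]{LLW26} with $\bs\gamma=0$. Trace the curves one after another during $t\in[0,N]$, and let $A_t$ be the union of $\partial\U$ and the part traced by time $t$. Define $\K_t$ and $\Ha_t$ using $A_t$, and let $h_t\in[0,\pi]$ be the conditional mean of $\Gamma$ at time $t$. Then $h_t(z)$ is a continuous martingale from $\Gamma_0(z)$ to $h(z)$, and $\langle h(z),h(w)\rangle_t=\K_t(z,w)$ for all $z,w\in\U$. In particular,
\begin{equation}\label{eq:cov}
\E[\K(z,w)]=\mathrm{Cov}(h(z),h(w))\le\pi^2.
\end{equation}
\item[(F3)] \emph{First passage sets.} Let $\Omega$ be the unit square. Let $\tilde\Gamma_n$ be the metric graph GFF on the grid of mesh $2^{-n}$ with boundary data~\eqref{eq:bc}, normalized so that it converges to $\Gamma$. For a function $u$ on the metric graph, let $\tilde\A(u)$ consist of $\partial\Omega$ and all points joined to it by a path on which $u\ge0$. Then $(\tilde\Gamma_n,\tilde\A(\tilde\Gamma_n))$ converges in law to $(\Gamma,\A(\Gamma))$, as a distribution and in the Hausdorff metric~\cite[Proposition~4.7]{ALS20b}. The first passage set $\A(\Gamma)$ is a measurable function of $\Gamma$~\cite{ALS20a}. The level lines form its frontier: $\be\subset\A(\Gamma)$ and $\A(\Gamma)\cap\Omega^-=\emptyset$~\cite[Lemma~5.4]{LiW21}.
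\item[(F4)] \emph{Minkowski content}~\cite[Theorem~1.1]{LR15}. Almost surely, for every nontrivial bounded subarc $\gamma'$ of $\SLE_4$ in $\HH$, the quantity $r^{-1/2}\mathrm{Area}\{z:\dist(z,\gamma')\le r\}$ has a positive limit as $r\to0$.
\end{itemize}

\paragraph*{Smooth shifts.}
For $g=\G\rho\in\LD$, the law of $\Gamma+g$ has the Cameron--Martin density
\begin{equation}\label{eq:CM}
\exp\Big((\Gamma-\Gamma_0,\rho)-\frac12\iint\G\rho\rho\Big)
\end{equation}
with respect to the law of $\Gamma$. If $g_n\to g$ in $H_0^1$ and $F$ is bounded and measurable, then
\begin{equation}\label{eq:CMcont}
\E|F(\Gamma+g_n)-F(\Gamma+g)|\to0.
\end{equation}
Indeed, this is clear for bounded continuous $F'$. Such functions are dense in $L^2$, and the Cauchy--Schwarz inequality gives $\E[|F-F'|(\Gamma+g_n)]\le e^{\|g_n\|_\nabla^2/2}\|F-F'\|_{L^2}$.

\begin{lemma}\label{lem:smooth}
For $f\in\LD$ and $g=\G\rho\in\LD$, set $X_f(g)=\int(h-\Ha f-\Gamma_0)\rho$. Then
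\begin{equation}\label{eq:smoothRN}
\frac{\mathrm{d}\PP_{f+g}}{\mathrm{d}\PP_f}=\exp\Big(X_f(g)-\frac12\|\Ha g\|_\nabla^2\Big).
\end{equation}
Moreover, $\E_f[X_f(g)]=0$ and
\begin{equation}\label{eq:entropy}
\|\PP_f-\PP_{f+g}\|^2\le2\,\Ent(\PP_f\,|\,\PP_{f+g})=\E_f\big[\|\Ha g\|_\nabla^2\big]=\E_f\big[X_f(g)^2\big].
\end{equation}
\end{lemma}
\begin{proof}
For $f=0$, take the conditional expectation of~\eqref{eq:CM} given $\be$, using (F1) and~\eqref{eq:proj}. For general $f$, divide the densities of $\PP_{f+g}$ and $\PP_f$. Both terms in the exponent of~\eqref{eq:smoothRN} are bounded. Replace $g$ by $tg$, take the expectation under $\PP_f$, and differentiate once and twice at $t=0$. This gives the two moments, and hence the entropy. The inequality is Pinsker's.
\end{proof}
Note that $X_0(\phi)=X(\phi)$ for $\phi\in C_c^\infty(\U)$, because $\rho=-\Delta\phi/(2\pi)$ and $\Gamma_0$ is harmonic.

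\section{Level lines of GFF with rough shifts}\label{sec:construct}
This section contains the proof of Proposition~\ref{prop:exist}. In Section~\ref{subsec:mono} we show that, for ordered shifts, closeness in law implies closeness in probability. In Section~\ref{subsec:measure} we show that the law depends continuously on $\mu$. The two are combined in Section~\ref{subsec:exist}.

\subsection{Monotonicity}\label{subsec:mono}
\begin{lemma}\label{lem:mono}
If $f,g\in\LD$ and $f\le g$, then $S_f\le S_g$ almost surely.
\end{lemma}
\begin{proof}
Multiplying $f$ and $g$ by the same nonnegative cutoff functions, we approximate them in $H_0^1$ by ordered pairs in $C_c^\infty$. By~\eqref{eq:CMcont}, we may thus assume $f,g\in C_c^\infty$. It suffices to prove $\Omega^-(\Gamma+g)\subset\Omega^-(\Gamma+f)$, because $\Omega^+=\U\setminus\overline{\Omega^-}$ and $S=\dist(\cdot,\C\setminus\Omega^+)-\dist(\cdot,\C\setminus\Omega^-)$. This inclusion is conformally invariant, so we work in the square of (F3).

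Let $\tilde f_n$ agree with $f$ at the vertices and be linear along the edges. The law of $\tilde\Gamma_n+\tilde f_n$ has density $\exp(\ell_n-\frac12\mathrm{Var}\,\ell_n)$ with respect to that of $\tilde\Gamma_n$, where
\[
\ell_n=4^{-n}\sum_v\big(\tilde\Gamma_n(v)-\E\tilde\Gamma_n(v)\big)\rho_n(v),\qquad\rho_n(v)=\frac{4^n}{2\pi}\sum_{v'\sim v}(f(v)-f(v')).
\]
Since $\rho_n\to\rho=-\Delta f/(2\pi)$ uniformly, $\ell_n$ differs from the pairing of $\tilde\Gamma_n-\E\tilde\Gamma_n$ with $\rho$ by a centered Gaussian variable whose variance tends to zero. The densities therefore converge in law to~\eqref{eq:CM}, jointly with the pair in (F3). They are also bounded in $L^2$. It follows that
\[
\big(\tilde\Gamma_n+\tilde f_n,\tilde\A(\tilde\Gamma_n+\tilde f_n)\big)\to\big(\Gamma+f,\A(\Gamma+f)\big)\quad\text{in law},
\]
and the same holds for $g$. As $\A$ is a function of the field, every subsequential limit of the tight triple $(\tilde\Gamma_n,\tilde\A(\tilde\Gamma_n+\tilde f_n),\tilde\A(\tilde\Gamma_n+\tilde g_n))$ is $(\Gamma,\A(\Gamma+f),\A(\Gamma+g))$. The map $\tilde\A$ is increasing and inclusion passes to Hausdorff limits, so $\A(\Gamma+f)\subset\A(\Gamma+g)$.

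Finally, by (F3), $\Omega^-$ is the set of points joined to $\partial^-\Omega$ by a path that avoids $\A$ except at its endpoint. This set decreases when $\A$ increases.
\end{proof}

Define $\dd(f,g)=\sup_{z}\E|S_f(z)-S_g(z)|$. Since the elements of $\LS$ are $1$-Lipschitz, if $(f_n)$ is Cauchy for $\dd$, then $S_{f_n}$ converges uniformly in probability.

\begin{corollary}\label{cor:mono}
Let $f,g\in\LD$, and let $\psi\in C_c^\infty(\U)$ be supported in a compact set $\Lambda$. Then
\begin{align}
\dd(f,g)&\le\|\PP_f-\PP_g\|\qquad\text{if }f\le g,\label{eq:ordered}\\
\dd(f,f+\psi)&\le C_\Lambda\|\psi\|_\infty,\label{eq:sup}
\end{align}
where $C_\Lambda$ depends only on $\Lambda$.
\end{corollary}
\begin{proof}
If $f\le g$, then $\E|S_f(z)-S_g(z)|=\E_g[S(z)]-\E_f[S(z)]$, and~\eqref{eq:ordered} follows from $|S|\le1$. Fix $\chi\in C_c^\infty(\U)$ with $\chi\ge\one_\Lambda$, and let $\eps=\|\psi\|_\infty$. Both $S_f$ and $S_{f+\psi}$ lie between $S_{f-\eps\chi}$ and $S_{f+\eps\chi}$. By~\eqref{eq:ordered} and~\eqref{eq:entropy}, we get $\dd(f,f+\psi)\le\|\PP_{f-\eps\chi}-\PP_{f+\eps\chi}\|\le2\eps\|\chi\|_\nabla$.
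\end{proof}

\subsection{Reduced Green's energy of a measure}\label{subsec:measure}
For a finite signed measure $\mu$ and $\phi\in C_c(\U)$, put
\[
\LQ(\mu)=\iint\K\ud\mu\ud\mu,\qquad R(\mu,\phi)=\exp\Big(\int(h-\Ha\phi-\Gamma_0)\ud\mu-\frac12\LQ(\mu)\Big).
\]

\begin{lemma}\label{lem:measure}
Almost surely under $\PP$, the integral $\LQ(\mu)$ converges absolutely and is nonnegative, so that
\begin{equation}\label{eq:Rbound}
0<R(\mu,\phi)\le\exp\big((\pi+\|\phi\|_\infty)|\mu|(\U)\big).
\end{equation}
If $\phi\in C_c^\infty(\U)$ and $\nu_n^\pm\to\nu^\pm$ weakly as finite positive measures, then $R(\nu_n^+-\nu_n^-,\phi)\to R(\nu^+-\nu^-,\phi)$ in $L^1(\PP_\phi)$.
\end{lemma}
\begin{proof}
By (F1) and Fubini's theorem, $|\mu|(\be)=0$ almost surely. Since $\K\ge0$, equation~\eqref{eq:cov} shows that $\LQ(|\mu|)<\infty$ almost surely and that
\begin{equation}\label{eq:EQ}
\E[\LQ(\mu)]=\E\Big[\Big(\int(h-\Gamma_0)\ud\mu\Big)^2\Big].
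\end{equation}
By~\eqref{eq:proj}, $\LQ$ is nonnegative on $C_c^\infty$. The kernel $\K$ is continuous on $(\U\setminus\be)^2$, so mollification gives $\LQ\ge0$ on measures with compact support in $\U\setminus\be$. By dominated convergence, $\LQ\ge0$ on the vector space of finite signed measures $\lambda$ with $|\lambda|(\be)=0$ and $\LQ(|\lambda|)<\infty$. Thus $\LQ^{1/2}$ is a seminorm on this space, and~\eqref{eq:Rbound} holds.

Write $\nu_n=\nu_n^+-\nu_n^-$ and $\nu=\nu^+-\nu^-$. The functions $h-\Gamma_0$ and $\Ha\phi$ are bounded and continuous off $\be$, and $\nu^\pm(\be)=0$ almost surely. Their integrals against $\nu_n-\nu$ therefore tend to zero almost surely and boundedly. By~\eqref{eq:EQ}, $\E[\LQ(\nu_n-\nu)]\to0$, and the triangle inequality gives $\LQ(\nu_n)\to\LQ(\nu)$ in probability. Hence $R(\nu_n,\phi)\to R(\nu,\phi)$ in probability under $\PP$, and also under the equivalent measure $\PP_\phi$. We conclude by~\eqref{eq:Rbound}.
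\end{proof}

\subsection{Proof of Proposition~\ref{prop:exist}}\label{subsec:exist}
\begin{proof}[Proof of Proposition~\ref{prop:exist}]
Suppose first that $\phi\in C_c^\infty(\U)$ and $\phi_n=\phi$ for all $n$. Let $\chi_\eps:\U\to[0,1]$ be continuous, equal to $1$ for $|z|\le1-3\eps$ and to $0$ for $|z|\ge1-2\eps$. Set $T_\eps\nu=(\chi_\eps\nu)*\theta_\eps$. Since $\G(z,\cdot)$ is positive and superharmonic, $\G T_\eps\nu\le\G\nu$ for every positive measure $\nu$. Therefore
\[
\phi+\G T_\eps\mu_n^+-\G\mu_n^-\le f_n\qquad\text{and}\qquad\phi+\G T_\eps\mu_n^+-\G\mu_n^-\le\phi+\G T_\eps\mu_n,
\]
where $\mu_n=\mu_n^+-\mu_n^-$. We apply~\eqref{eq:ordered} to both pairs, noting that $\PP_{\phi+\G\rho}=R(\rho,\phi)\PP_\phi$ for $\rho\in C_c^\infty$ by~\eqref{eq:smoothRN}. For fixed $\eps$, we have $T_\eps\mu_n\to T_\eps\mu$ in $L^2$, so $\G T_\eps\mu_n\to\G T_\eps\mu$ in $H_0^1$. Using~\eqref{eq:CMcont} and Lemma~\ref{lem:measure}, we obtain
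\begin{align*}
\limsup_{n\to\infty}\dd(f_n,\phi+\G T_\eps\mu)\le{}&\E_\phi\big|R(\mu,\phi)-R(T_\eps\mu^+-\mu^-,\phi)\big|\\
&+\E_\phi\big|R(T_\eps\mu,\phi)-R(T_\eps\mu^+-\mu^-,\phi)\big|.
\end{align*}
By Lemma~\ref{lem:measure} again, the right-hand side tends to zero with $\eps$. Thus $(f_n)$ is Cauchy for $\dd$, and the limit of $S_{f_n}$ equals $\lim_{\eps\to0}S_{\phi+\G T_\eps\mu}$, which does not involve the approximation. The same lemma identifies its law:
\begin{equation}\label{eq:measureRN}
\PP_{\G\mu+\phi}=R(\mu,\phi)\,\PP_\phi\qquad\text{for }\phi\in C_c^\infty(\U).
\end{equation}

For a general approximation, \eqref{eq:sup} gives $\dd(f_n,\G\mu_n+\phi*\theta_\eps)\le C\|\phi_n-\phi*\theta_\eps\|_\infty$, with $C$ independent of $n$ and of small $\eps$. Letting $n\to\infty$ and then $\eps\to0$, we see that $(f_n)$ is Cauchy and that
\begin{equation}\label{eq:mollify}
S_f:=\lim_{n\to\infty}S_{f_n}=\lim_{\eps\to0}S_{\G\mu+\phi*\theta_\eps}\qquad\text{in probability}.
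\end{equation}

It remains to check that the limit does not depend on the decomposition of $f$. If $\G\mu+\phi=\G\mu'+\phi'$, then $u=\phi'-\phi$ has compact support and $u*\theta_\eps=\G((\mu-\mu')*\theta_\eps)$ for small $\eps$. Hence $\G\mu_n'+u*\theta_{1/n}+\phi_n$ is an approximation for both decompositions.
\end{proof}

\begin{remark}\label{rem:atomic}
Let $\phi=0$ and let $\mu$ consist of finitely many atoms. Then $\G(\mu*\theta_\eps)=\G\mu$ outside the $\eps$-discs around the atoms. By locality, the level lines of the mollified field agree with those considered in~\cite{LLW26} until they hit one of these discs. By~\eqref{eq:Rbound}, the probability of hitting a disc tends to zero. The two definitions of level lines thus coincide.
\end{remark}

\section{Absolute continuity}\label{sec:ac}
In view of~\eqref{eq:entropy}, convergence in total variation will follow from a bound on $\E_\phi[\|\Ha\psi\|_\nabla^2]$ that is stable under mollification of $\phi$. We derive such a bound in Sections~\ref{subsec:onepoint} and~\ref{subsec:energy}, and deduce Theorem~\ref{thm:main} in Section~\ref{subsec:proofmain}.

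\subsection{One-point estimate}\label{subsec:onepoint}
For $\phi=0$, it is classical that $h_t(z)$ becomes a Brownian motion in $[0,\pi]$ when time is measured by the logarithm of the conformal radius, see e.g.~\cite{ASW19}. We show that a shift only widens the interval by an amount that decays in time.

\begin{lemma}\label{lem:onepoint}
Let $\omega$ be a modulus of continuity and let $\Lambda\subset\U$ be compact. Let $\beta\in(0,1/2)$, or $\beta=1/2$ if $\omega$ is Dini. There is $C=C(\omega,\Lambda,\beta)$ such that, for every $\phi\in C_c^\infty(\U)$ with modulus $\omega$,
\[
\PP_\phi[d(z)\le r]\le Cr^\beta\qquad\text{for all }z\in\Lambda\text{ and }r>0.
\]
\end{lemma}
\begin{proof}
Write $\phi=\G\rho$ and $L_t=\int(h_t-\Gamma_0)\rho$. By (F2), $L$ is a bounded continuous $\PP$-martingale with $\langle L\rangle_t=\iint\K_t\rho\rho$ and $\langle L,h(z)\rangle_t=\Ha_t\phi(z)$. By~\eqref{eq:smoothRN}, the density of $\PP_\phi$ is $\exp(L_N-\frac12\langle L\rangle_N)$. Girsanov's theorem shows that
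\begin{equation}\label{eq:M}
M_t=h_t(z)-\frac\pi2+\phi(z)-\Ha_t\phi(z)
\end{equation}
is a bounded continuous $\PP_\phi$-martingale with $\langle M\rangle_t=\K_t(z,z)$. Thus $M_t=B_{\K_t(z,z)}$ for a Brownian motion $B$ started at $M_0$, possibly on an enlarged space. By~\eqref{eq:koebe}, $\dist(z,A_t)\le\exp(-\K_t(z,z))$. Hence~\eqref{eq:beurling} gives
\[
|B_u|\le a_k:=\frac\pi2+\tilde\omega(e^{-k})\qquad\text{whenever }k\le u\le\K(z,z).
\]
So $\{\K(z,z)\ge n\}$ is contained in the event $E_n$ that $|B|\le a_k$ on $[k,k+1]$ for all integers $0\le k<n$.

Let $F_k(x)=\cos(\pi x/(2a_k))\one\{|x|\le a_k\}$ be the first Dirichlet eigenfunction of $[-a_k,a_k]$. Since $a_{k+1}\le a_k$, we have $F_{k+1}\le F_k$, and so
\[
\E_\phi[F_{k+1}(B_{k+1});E_{k+1}]\le\E_\phi[F_k(B_{k+1});E_{k+1}]=e^{-\pi^2/(8a_k^2)}\,\E_\phi[F_k(B_k);E_k].
\]
By the reflection principle, Brownian motion started at $x\in[-a_n,a_n]$ stays in this interval for a unit time with probability at most $a_n-|x|\le a_0F_n(x)$. Also $\pi^2/(8a_k^2)\ge\frac12-\frac2\pi\tilde\omega(e^{-k})$. Therefore
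\[
\PP_\phi[\K(z,z)\ge n+1]\le a_0\,\E_\phi[F_n(B_n);E_n]\le a_0\exp\Big(-\frac n2+\frac2\pi\sum_{k<n}\tilde\omega(e^{-k})\Big).
\]
By Lemma~\ref{lem:beurling}, the sum is $o(n)$, and it is bounded if $\omega$ is Dini. Finally, $d(z)\le r$ implies $\K(z,z)\ge\log((1-|z|^2)/(4r))$ by~\eqref{eq:koebe}.
\end{proof}

\subsection{Energy of the harmonic extension}\label{subsec:energy}
\begin{lemma}\label{lem:whitney}
There is a universal constant $C$ such that, if $\be$ has zero area and $\psi\in C_c^\infty(\U)$, then
\[
\|\Ha\psi\|_\nabla^2\le C\iint_{\U\times\U}|\psi(y)-\psi(z)|^2\,\frac{\one\{d(z)\ge2|y-z|\}}{d(z)^4}\ud y\ud z.
\]
\end{lemma}
\begin{proof}
The function $g(z)=\int\psi(z-\frac12d(z)y)\theta(y)\ud y$ is Lipschitz and agrees with $\psi$ on $A$. By the Dirichlet principle, $\|\Ha\psi\|_\nabla\le\|g\|_\nabla$. Off $A$, we have $g(z)=(\psi*\theta_r)(z)$ with $r=d(z)/2$. The first derivatives of $\theta_r(z-y)$ in $z$ and $r$ are $O(r^{-3})$, and they have zero integral in $y$. Since $d$ is $1$-Lipschitz, for almost every $z$,
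\[
|\nabla g(z)|\le\frac C{d(z)^3}\int_{B(z,d(z)/2)}|\psi(y)-\psi(z)|\ud y.
\]
Square this bound, apply the Cauchy--Schwarz inequality, and integrate in $z$.
\end{proof}

\begin{proposition}\label{prop:upper}
Let $\omega$ be a modulus of continuity and let $\Lambda\subset\U$ be compact. Let $s\in(3/4,1)$, or $s=3/4$ if $\omega$ is Dini. There is $C=C(\omega,\Lambda,s)$ such that
\[
\E_\phi\big[\|\Ha\psi\|_\nabla^2\big]\le C[\psi]_s^2
\]
for all $\phi\in C_c^\infty(\U)$ with modulus $\omega$ and all smooth $\psi$ supported in $\Lambda$.
\end{proposition}
\begin{proof}
The integrand in Lemma~\ref{lem:whitney} vanishes unless one of $y,z$ is in $\Lambda$ and $2|y-z|\le1-|z|$. This confines $z$ to a compact set depending only on $\Lambda$. For such $z$ and $\ell=|y-z|$, Lemma~\ref{lem:onepoint} with $\beta=2-2s$ gives
\[
\E_\phi\big[d(z)^{-4};d(z)\ge\ell\big]\le\sum_{k\ge0}(2^k\ell)^{-4}\,\PP_\phi[d(z)\le2^{k+1}\ell]\le C\ell^{\beta-4}=C\ell^{-2-2s}.
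\]
The claim follows by Fubini's theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} and proof of Proposition~\ref{prop:markov}}\label{subsec:proofmain}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:entropy} and Proposition~\ref{prop:upper} with zero shift,
\begin{equation}\label{eq:upper0}
\E[X(\psi)^2]=\E\big[\|\Ha\psi\|_\nabla^2\big]\le C_\Lambda[\psi]_{3/4}^2\qquad\text{for smooth $\psi$ supported in }\Lambda.
\end{equation}
This provides the extension of $X$ announced in the introduction.

Let $\phi\in C_c(\U)\cap H^{3/4}$ and let $\phi_n=\phi*\theta_{1/n}$ for large $n$. These functions have a common compact support and the same modulus of continuity as $\phi$, and $[\phi_n-\phi]_{3/4}\to0$. By~\eqref{eq:upper0}, $X(\phi_n)\to X(\phi)$ in $L^2(\PP)$, and $\Ha\phi_n$ is Cauchy in $L^2(\PP;H_0^1)$. The limit of the latter sequence is $\Ha\phi$, because $\|\Ha\phi_n-\Ha\phi\|_\infty\le\|\phi_n-\phi\|_\infty$. Consequently,
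\[
\Theta_n:=\frac{\mathrm{d}\PP_{\phi_n}}{\mathrm{d}\PP}\longrightarrow\Theta:=\exp\Big(X(\phi)-\frac12\|\Ha\phi\|_\nabla^2\Big)>0\qquad\text{in $\PP$-probability}.
\]
By~\eqref{eq:measureRN} and~\eqref{eq:mollify}, the measures $R(\mu,\phi_n)\Theta_n\PP$ converge weakly to $\PP_f$. By~\eqref{eq:Rbound} and the uniform convergence of $\Ha\phi_n$, we have $R(\mu,\phi_n)\to R(\mu,\phi)$ in $L^\infty(\PP)$. Fatou's lemma, applied with nonnegative continuous test functions on $\LS$, gives $\PP_f\ge R(\mu,\phi)\Theta\,\PP$. This proves the last assertion of the theorem.

Now assume (A), or assume (B) and put $s=3/4$. By~\eqref{eq:entropy} and Proposition~\ref{prop:upper},
\[
\big(\E|\Theta_n-\Theta_m|\big)^2\le\E_{\phi_n}\big[\|\Ha(\phi_m-\phi_n)\|_\nabla^2\big]\le C[\phi_m-\phi_n]_s^2,
\]
where $C$ does not depend on $n$ or $m$. Since $\phi_n\to\phi$ in $H^s$, we get $\Theta_n\to\Theta$ in $L^1(\PP)$. Hence $\PP_f=R(\mu,\phi)\Theta\,\PP$, which is~\eqref{eq:RN}. The density is almost surely positive, so the measures are equivalent. The bound for $\phi=0$ is~\eqref{eq:Rbound}.
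\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:markov}]
Let $\rho\in C_c^\infty(\U)$. Proposition~\ref{prop:exist} and the equivalence of the laws of $\Gamma$ and $\Gamma+\G\rho$ give $S_f(\Gamma+\G\rho)=S_{f+\G\rho}(\Gamma)$ almost surely. For bounded measurable $F$, it follows from~\eqref{eq:CM} and Theorem~\ref{thm:main} that
\[
\E\big[F(S_f)e^{(\Gamma-\Gamma_0,\rho)}\big]=e^{\frac12\iint\G\rho\rho}\,\E_{f+\G\rho}[F]=e^{\frac12\iint\G\rho\rho}\,\E_f\Big[F\,\frac{R(\mu+\rho,\phi)}{R(\mu,\phi)}\Big].
\]
Write $\G'=\G-\K$ for the Green's function of $\U\setminus\be$. Expanding the ratio, we find
\[
\E\big[e^{(\Gamma+f,\rho)}\,\big|\,S_f\big]=\exp\Big(\int\big(h+\G'\mu+\phi-\Ha\phi\big)\rho+\frac12\iint\G'\rho\rho\Big).
\]
This is the Laplace transform of the stated Gaussian law.
\end{proof}

\section{Sharpness}\label{sec:sharp}
We turn to Theorem~\ref{thm:sharp}. In Section~\ref{subsec:kernel} we write the mean energy of the harmonic extension from $\SLE_4$ as a nonlocal quadratic form and bound its kernel from below. Part~(1) follows in Section~\ref{subsec:entropy}. Part~(2) is proved separately in Section~\ref{subsec:singular}.

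\subsection{Averaged boundary Poisson kernel}\label{subsec:kernel}
For a Jordan domain $O$, let $J_O$ be the image of the measure $(4\pi^2)^{-1}|a-b|^{-2}|\mathrm{d}a||\mathrm{d}b|$ on $\partial\U\times\partial\U$ under a conformal map from $\U$ onto $O$. It does not depend on the map, and it charges every product of two boundary arcs. Douglas' formula states that, for $u$ harmonic in $O$ and continuous on $\overline O$,
\begin{equation}\label{eq:douglas}
\frac1{2\pi}\int_O|\nabla u|^2=\iint(u(x)-u(y))^2J_O(\mathrm{d}x,\mathrm{d}y).
\end{equation}
Let $\gamma$ be chordal $\SLE_4$ in a Jordan domain $D$ with two marked boundary points, and let $J_\gamma$ be the sum of $J_O$ over the two components $O$ of $D\setminus\gamma$. We begin with $(\HH;0,\infty)$. Let $g_t$ be the Loewner maps and $W_t$ the driving function. On $\LO=\{(x,y)\in\HH^2:x\ne y\}$, consider the diffusion $Z_t=(g_t(x)-W_t,g_t(y)-W_t)$, which is defined for all $t\ge0$.

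\begin{lemma}\label{lem:kernel}
On $\LO$, the measure $\E[J_\gamma]$ has a smooth and strictly positive density $j$. For $(x,y)\in\LO$, the process $|g_t'(x)|^2|g_t'(y)|^2j(Z_t)$ is a local martingale.
\end{lemma}
\begin{proof}
Let $p(x,y)$ be the probability that $x$ and $y$ both lie to the left of $\gamma$. It is continuous, since $\gamma$ avoids fixed points. Let $\psi_1,\psi_2\in C_c^\infty(\HH)$ have disjoint supports. Polarizing~\eqref{eq:douglas} and~\eqref{eq:entropy}, with $N=1$, gives
\[
-2\,\E\iint\psi_1(x)\psi_2(y)J_\gamma(\mathrm{d}x,\mathrm{d}y)=\E[(\Ha\psi_1,\Ha\psi_2)_\nabla]=\E[X(\psi_1)X(\psi_2)]=\frac14\iint p(x,y)\Delta\psi_1(x)\Delta\psi_2(y)\ud x\ud y.
\]
Thus $\E[J_\gamma]$ is locally finite on $\LO$ and equals the distribution $j:=-\frac18\Delta_x\Delta_yp$ there.

\emph{Smoothness.} The generator of $Z$ is $\LL=2V_0^2+2V_1$, where
\[
V_k=x^{-k}\partial_x+\bar x^{-k}\partial_{\bar x}+y^{-k}\partial_y+\bar y^{-k}\partial_{\bar y}.
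\]
By the domain Markov property, $p(Z_t)$ is a martingale for every starting point, so $\LL p=0$ in the sense of distributions. We have $[V_0,V_k]=-kV_{k+1}$. The real vector fields $V_0,\dots,V_3$ are linearly independent at every point of $\LO$, by the Vandermonde determinant. H\"ormander's theorem~\cite{Hor67} now says that each operator $2V_0^2\pm2V_1+c$, with $c$ a smooth function, is hypoelliptic on $\LO$. Hence $p$ and $j$ are smooth.

\emph{Martingale property.} Applying $\Delta_x\Delta_y$ to $\LL p=0$ gives $\LL j=4\Re(x^{-2}+y^{-2})j$. Since $\partial_t\log|g_t'(x)|^2=-4\Re\big((g_t(x)-W_t)^{-2}\big)$, It\^o's formula gives the local martingale.

\emph{Positivity.} Suppose that $j(x,y)=0$. A nonnegative local martingale started at zero stays at zero, so $j$ vanishes on the support of the probability measure $m=\E\int_0^\infty e^{-t}\delta_{Z_t}\ud t$. By It\^o's formula, $(1-\LL^*)m=\delta_{(x,y)}$. By hypoellipticity, $m$ has a smooth density away from $(x,y)$. It has no atom at $(x,y)$, because $\Im g_t(x)$ is strictly decreasing. Its support therefore contains a product $U_1\times U_2$ of two disjoint open discs, and $\E[J_\gamma(U_1\times U_2)]=0$.

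On the other hand, $\SLE_4$ visits any given disc with positive probability. By the domain Markov property, it visits both $U_1$ and $U_2$ with positive probability. On that event $J_\gamma(U_1\times U_2)>0$, which is a contradiction.
\end{proof}

For general $D$, let $\varphi:D\to\HH$ be a conformal map sending the marked points to $0$ and $\infty$. Off the diagonal, $\E[J_\gamma]$ has the density $j_D(x,y)=|\varphi'(x)|^2|\varphi'(y)|^2j(\varphi(x),\varphi(y))$ on $D\times D$. We also set $\vartheta_D(x)=\arg\varphi(x)$. Neither quantity depends on the choice of $\varphi$.

\begin{lemma}\label{lem:lower}
There is a universal constant $c>0$ such that
\[
j_D(x,y)\ge c\,\frac{\sin\vartheta_D(x)}{\CR(D;x)^{1/2}}\,|x-y|^{-7/2}\qquad\text{whenever }0<32|x-y|\le\CR(D;x).
\]
\end{lemma}
\begin{proof}
Put $\ell=|x-y|$. Let $D(t)=D\setminus\gamma[0,t]$, marked at the tip and at the target. Let $\tau$ be the first time that $\CR(D(t);x)=8\ell$, and let
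\[
E=\{\tau<\infty,\ \vartheta_{D(\tau)}(x)\in[\pi/4,3\pi/4]\}.
\]
By (F2), in the clock $\log(\CR(D;x)/\CR(D(t);x))$, the angle $\vartheta_{D(t)}(x)$ is a Brownian motion run until it leaves $(0,\pi)$. At time $\tau$, this clock shows $u=\log(\CR(D;x)/(8\ell))\ge1$. For $u\ge1$, the Dirichlet heat kernel of $(0,\pi)$ is comparable to $e^{-u/2}\sin\vartheta\sin\vartheta'$. Hence
\[
\PP[E]\ge c\sin\vartheta_D(x)\,\big(\ell/\CR(D;x)\big)^{1/2}.
\]
On $E$, normalize $\varphi:D(\tau)\to\HH$ by $\Im\varphi(x)=1$, so that $|\varphi'(x)|=1/(4\ell)$. By~\eqref{eq:koebe}, $B(x,2\ell)\subset D(\tau)$. Koebe's distortion theorem shows that $\ell|\varphi'(y)|$ and $|\varphi(x)-\varphi(y)|$ lie between two positive universal constants. Harnack's inequality gives $\Im\varphi(y)\ge1/3$. Thus $(\varphi(x),\varphi(y))$ belongs to a fixed compact subset of $\LO$, and $j_{D(\tau)}(x,y)\ge c\ell^{-4}$ by Lemma~\ref{lem:kernel}. By the same lemma, $j_{D(t)}(x,y)$ is a nonnegative supermartingale, so $j_D(x,y)\ge c\ell^{-4}\PP[E]$.
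\end{proof}

\subsection{Relative entropy}\label{subsec:entropy}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(1)}]
By~\eqref{eq:RN} and $\E[X(\phi)]=0$, we have $\Ent(\PP\,|\,\PP_\phi)=\frac12\E[\|\Ha\phi\|_\nabla^2]$. We saw in the proof of Theorem~\ref{thm:main} that this quantity is the limit of its values at $\phi*\theta_{1/n}$. After enlarging $\Lambda$ slightly, we may therefore assume that $\phi$ is smooth. The upper bound is~\eqref{eq:upper0}.

For the lower bound, apply~\eqref{eq:douglas} in each component of $\U\setminus\be$, and keep only the pairs $(x,y)$ that lie in $\U$ on a common curve $\eta^i$. Conditioning on the other curves and using (F1), we get
\[
\E\big[\|\Ha\phi\|_\nabla^2\big]\ge\iint(\phi(x)-\phi(y))^2\,\E\Big[\sum_{i=1}^N\one\{x,y\in D_i\}j_{D_i}(x,y)\Big]\ud x\ud y.
\]
The open sets $D_1,\dots,D_N$ cover $\U$. By compactness, there is a random $\varrho>0$ such that each $x\in\Lambda$ belongs to some $D_i$ with $\CR(D_i;x)\ge\varrho$ and $\sin\vartheta_{D_i}(x)\ge\varrho$. Choose $r_0>0$ with $\PP[\varrho\ge32r_0]\ge1/2$. Since $\CR(D_i;x)\le1$, Lemma~\ref{lem:lower} bounds the inner expectation from below by $c_\Lambda|x-y|^{-7/2}$ for $x\in\Lambda$ and $|x-y|\le r_0$. The difference $\phi(x)-\phi(y)$ vanishes unless one of the two points is in $\Lambda$. By symmetry,
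\[
\E\big[\|\Ha\phi\|_\nabla^2\big]\ge\frac{c_\Lambda}2\,I,\qquad I:=\int_{|v|\le r_0}\frac{\|\phi(\cdot+v)-\phi\|_{L^2}^2}{|v|^{7/2}}\ud v.
\]
It remains to compare $I$ with $[\phi]_{3/4}^2\le I+C\|\phi\|_{L^2}^2$. Fix an integer $m\ge4/r_0$. For $r_0/2\le|v|\le r_0$, the functions $\phi$ and $\phi(\cdot+mv)$ have disjoint supports, so
\[
2\|\phi\|_{L^2}^2=\|\phi(\cdot+mv)-\phi\|_{L^2}^2\le m^2\|\phi(\cdot+v)-\phi\|_{L^2}^2.
\]
Integrating over these $v$ gives $\|\phi\|_{L^2}^2\le CI$, which finishes the proof.
\end{proof}

\subsection{A singular shift}\label{subsec:singular}
Fix $b\in C_c^\infty(B(0,3))$ with $b=1$ on $B(0,2)$. Let $I_n$ be the set of pairs $i=(k,v)$ with $1\le k\le n$, $v\in2^{-k}\Z^2$ and $B(v,4\cdot2^{-k})\subset U$. Let $(\xi_i)$ be independent uniform signs, independent of $\Gamma$, and denote their expectation by $\mathbf E$. Define
\[
e_i(z)=2^{-3k/4}\,b(2^k(z-v)),\qquad\phi_n=\sum_{i\in I_n}\xi_ie_i,\qquad\phi=\lim_{n\to\infty}\phi_n.
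\]
At each level $k$, the supports have bounded overlap. The sum at level $k$ is thus $O(2^{-3k/4})$, with gradient $O(2^{k/4})$. So $\phi_n\to\phi$ uniformly, and all $\phi_n$ are $3/4$-H\"older with a constant independent of $n$ and of the signs. By scaling, $[e_i]_{3/4}^2=4^{-k}[b]_{3/4}^2$, and level $k$ has $O(4^k)$ indices. Hence
\begin{equation}\label{eq:norms}
\mathbf E\big[[\phi_n]_{3/4}^2\big]=\sum_{i\in I_n}[e_i]_{3/4}^2\le Cn.
\end{equation}
We will distinguish $\PP_\phi$ from $\PP$ by means of
\[
Y_n=-\frac1{2\pi}\int(h-\Ha\phi)\Delta\phi_n,\qquad\Sigma_n=\sum_{i\in I_n}\|\Ha e_i\|_\nabla^2.
\]
For fixed signs, $Y_n$ is a measurable function on all of $\LS$. The variable $\Sigma_n$ does not involve the signs.

\begin{lemma}\label{lem:test}
We have $\mathbf E\,\E_\phi[Y_n^2]\le Cn$ and $\mathbf E\,\E[(Y_n+\Sigma_n)^2]\le Cn$.
\end{lemma}
\begin{proof}
Fix the signs. By~\eqref{eq:entropy} and Proposition~\ref{prop:upper}, $\E_{\phi_m}[X_{\phi_m}(\phi_n)^2]\le C[\phi_n]_{3/4}^2$, with $C$ independent of $m$, $n$ and the signs. By Proposition~\ref{prop:exist}, $S_{\phi_m}\to S_\phi$ almost surely along a subsequence. Lemma~\ref{lem:onepoint} then gives $\PP_\phi[d(z)=0]=0$ for each $z\in\U$, so the zero set of $S_\phi$ has zero area. By Lemma~\ref{lem:beurling} and bounded convergence, $X_{\phi_m}(\phi_n)$ evaluated at $S_{\phi_m}$ converges to $Y_n$ evaluated at $S_\phi$. Fatou's lemma and~\eqref{eq:norms} give the first bound.

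For the second bound, fix $\be$ and put $q_{il}=(\Ha e_i,\Ha e_l)_\nabla$. By~\eqref{eq:proj},
\[
Y_n+\Sigma_n=X(\phi_n)-\lim_{m\to\infty}\sum_{i\in I_n,\ l\in I_m,\ l\ne i}\xi_i\xi_lq_{il}.
\]
For $u\in H_0^1$, the Cauchy--Schwarz inequality on the support of each $e_l$ and the bounded overlap give
\[
\sum_l(u,e_l)_\nabla^2\le C\sum_{k\ge1}2^{-3k/2}\|u\|_\nabla^2\le C\|u\|_\nabla^2.
\]
Taking $u=\Ha e_i$, we get $\sum_lq_{il}^2\le Cq_{ii}$. The second moment of the double sum under $\mathbf E$ is therefore at most $2\sum_{i\in I_n}\sum_lq_{il}^2\le C\Sigma_n$, uniformly in $m$. By~\eqref{eq:upper0} and~\eqref{eq:norms}, both $\E[\Sigma_n]$ and $\mathbf E\,\E[X(\phi_n)^2]$ are at most $Cn$. We conclude by Fatou's lemma.
\end{proof}

\begin{lemma}\label{lem:diverge}
On the event $\{\be\cap U\ne\emptyset\}$, we have $\liminf_n\Sigma_n/n>0$ almost surely under $\PP$.
\end{lemma}
\begin{proof}
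We first claim that
\begin{equation}\label{eq:bump}
\|\Ha e_i\|_\nabla^2\ge c\,2^{-3k/2}\qquad\text{if $i=(k,v)$ and }\dist(v,\be)\le2^{-k}.
\end{equation}
Let $u(z)=2^{3k/4}(\Ha e_i)(v+2^{-k}z)$, let $\bar u(r)$ be its mean on the circle $|z|=r$, and let $\mathcal I=\int_{B(0,4)}|\nabla u|^2$. The curves connect to $\partial\U$. So the continuous function $u$ takes the value $1$ on every circle of radius $r\in(1,2)$, and the value $0$ on every circle of radius $r\in(3,4)$. Choose $r_1\in(1,2)$ and $r_2\in(3,4)$ such that, on both circles, $u$ is absolutely continuous and the line integral of $|\nabla u|^2$ is at most $\mathcal I$. Integrating along the circles gives $|\bar u(r_1)-1|^2+|\bar u(r_2)|^2\le C\mathcal I$. Integrating along rays gives $|\bar u(r_1)-\bar u(r_2)|^2\le C\mathcal I$. Hence $\mathcal I\ge c$, which is~\eqref{eq:bump}.

If $\be$ meets $U$, then one of the curves has a nontrivial compact subarc $\gamma'\subset U$. By (F1), $\gamma'$ is the image of a subarc of $\SLE_4$ in $\HH$ under a map which is bi-Lipschitz near that subarc. By (F4), the $2^{-k}$-neighborhood of $\gamma'$ has area at least $c'2^{-k/2}$ for all large $k$, where $c'>0$ is random. This neighborhood is covered by the closed discs of radius $2^{1-k}$ around the points $v\in2^{-k}\Z^2$ with $\dist(v,\gamma')\le2^{-k}$. So there are at least $c'2^{3k/2}/(4\pi)$ such points, and for large $k$ they all satisfy $(k,v)\in I_k$. By~\eqref{eq:bump}, $\liminf_k(\Sigma_k-\Sigma_{k-1})>0$.
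\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}\textup{(2)}]
Let $n$ tend to infinity along the perfect squares, so that $\sum1/n<\infty$. By Lemma~\ref{lem:test}, for almost every choice of signs,
\[
\frac{Y_n}n\to0\quad\PP_\phi\text{-almost surely},\qquad\frac{Y_n+\Sigma_n}n\to0\quad\PP\text{-almost surely}.
\]
Fix such signs. By Lemma~\ref{lem:diverge}, $\limsup Y_n/n<0$ holds $\PP$-almost surely on $\{\be\cap U\neq\emptyset\}$. The restrictions of $\PP$ and $\PP_\phi$ to this event are thus mutually singular.

It remains to show that neither restriction is zero. The martingale~\eqref{eq:M} gives $\E_{\phi_m}[h(z)-\Ha\phi_m(z)]=\Gamma_0(z)$. Passing to the limit as in Lemma~\ref{lem:test}, we get $\E_\phi[h(z)-\Ha\phi(z)]=\Gamma_0(z)$ for all $z\in\U$. Suppose that $\PP_\phi[\be\cap U\ne\emptyset]=0$. Then, $\PP_\phi$-almost surely, $\Ha\phi=0$ and $h$ is constant on each disc contained in $U$. So $\Gamma_0$ is constant on a disc, which is impossible for a nonconstant harmonic function. The same argument applies to $\PP$.
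\end{proof}

\end{document}
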